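# Where the First-Order Line Ends in Back-reacted Holographic p-wave Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the phase diagram of $(4+1)$-dimensional $SU(2)$ Einstein–Yang–Mills theory analytically, at arbitrary back-reaction $\alpha$. We prove that the grand potential has a minimum among all translation-invariant and helical configurations, attained by the Reissner–Nordström black hole or by a p-wave black hole. An exact zero mode shows that the normal phase has a p-wave instability precisely when $\alpha^2<3/8$, a larger range than the near-horizon criterion $\alpha^2<1/3$ gives. Superfluidity survives past this threshold through a first-order transition. The critical temperature falls continuously to zero at a coupling $\alpha_*$ with $3/8<\alpha_*^2\le 1/2$. Beyond $\alpha_*$ the normal phase is preferred at every temperature.

## 1. Introduction

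Gauge/gravity duality [1] turns the onset of superfluidity at strong coupling into the growth of hair on a charged black hole [2]. For a vector order parameter the minimal bulk theory is $SU(2)$ Yang–Mills theory coupled to gravity [3]. Its one parameter is the ratio $\alpha=\kappa_5/\hat g$ of the gravitational and gauge couplings.

Ammon, Erdmenger, Grass, Kerner and O'Bannon [4] solved the five-dimensional theory numerically for $0.032\le\alpha\le0.548$. They found that the transition turns first order at $\alpha_c\approx0.365$. They asked whether $T_c$ eventually vanishes, and whether superfluidity can outlast the linear instability of the normal phase.

Analytic solutions are known at $\alpha=0$ [5] and perturbatively in $\alpha^2$ [6]. At low temperature the instability has been attributed to a violation of the Breitenlohner–Freedman (BF) bound in the $AdS_2$ throat [7, 8], which in five dimensions occurs for $\alpha^2<1/3$. Later numerical work reported a largest coupling compatible with superfluidity [8, 9]. We recall the value $\alpha\approx0.63$ from that work, but make no use of it. We know of no proof that the first-order line ends, and of no exact determination of the linear threshold.

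We answer both questions of [4]. Let $\mu>0$ be the chemical potential, and set $\theta=T/(\alpha\mu)$ and $\alpha_0=\sqrt{3/8}\approx0.612$. "Homogeneous data" are defined in section 2. They include the p-wave, $p+ip$ and helical configurations.

**Theorem.**

* **(a)** For all $\alpha,T>0$, a smooth static black hole minimizes the grand potential among homogeneous data. It is either Reissner–Nordström (RN) or a nodeless p-wave solution with nonzero condensate.
* **(b)** RN is unstable to the uniform p-wave mode at some temperature if and only if $\alpha<\alpha_0$.
* **(c)** There is a coupling $\alpha_*$ with
$$\sqrt{3/8}<\alpha_*\le 1/\sqrt2$$
such that RN is the minimum at all temperatures when $\alpha\ge\alpha_*$. For $\alpha<\alpha_*$ there is a single critical value $0<\theta_c(\alpha)<\infty$. The minimum is p-wave below it and RN above it. The function $\theta_c$ is continuous and strictly decreasing, and it tends to zero as $\alpha\to\alpha_*$.
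* **(d)** There is an $\alpha_1<\alpha_0$ such that the transition is first order for all $\alpha_1<\alpha<\alpha_*$.

Several of the ideas have precedents. Static black holes were characterized as extrema of the mass by Sudarsky and Wald [10]. Our energy bound adapts the superpotential method [11]. Zero modes that the throat does not detect are known for scalars [12], and Ren found exact ones on the extremal $AdS_5$ black hole [13]. Strydom recently found one numerically for a magnetized $SU(2)$ plasma in $AdS_4$ [14].

Section 2 reduces homogeneous data to two functions. Section 3 proves (a). Section 4 proves (b)–(d), and section 5 lists what remains open. All decimals in the proofs are evaluations of the displayed closed forms.

## 2. Holographic Setup

We set $\kappa_5$ and the AdS radius to one and absorb a factor $\alpha$ into the gauge field. The Lagrangian is $\frac12(R+12)-\frac14F^2$, with structure constants $\epsilon^{abc}/\alpha$. The rescaled chemical potential is $\nu=\alpha\mu$. The p-wave ansatz of [4] is
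$$A=\phi\,\tau^3dt+w\,\tau^1dx_1,$$
$$ds^2=-N\sigma^2dt^2+\frac{dr^2}{N}+r^2f^{-4}dx_1^2+r^2f^2(dx_2^2+dx_3^2),$$
with $N=r^2h$ and $h=1-2m/r^4$. The field equations [4, 8] can be written
$$
\begin{aligned}
&(rN\sigma f^4w')'=-\frac{rf^4\phi^2w}{\alpha^2N\sigma},\qquad
\Big(\frac{r^3\phi'}{\sigma}\Big)'=\frac{rf^4w^2\phi}{\alpha^2N\sigma},\\
&\Big(\frac{r^3N\sigma f'}{f}\Big)'=\frac13(rN\sigma f^4ww')',\qquad
m'=\frac{r^3\phi'^2}{6\sigma^2}+rNK,\qquad \sigma'=\frac{2K\sigma}{r},
\end{aligned}\tag{1}
$$
where
$$K=\frac{r^2f'^2}{f^2}+\frac{f^4w'^2}{6}+\frac{f^4w^2\phi^2}{6\alpha^2N^2\sigma^2}.$$
The remaining Einstein equation follows from the Bianchi identity.

The RN solution with horizon radius $r_0$ has $w=0$, $\sigma=f=1$ and
$$\phi=\nu(1-x),\qquad h=(1-x)(1+x-\beta x^2),\qquad x=\frac{r_0^2}{r^2},\qquad \beta=\frac{2\nu^2}{3r_0^2}.\tag{2}$$
Its temperature is $T=r_0(1-\beta/2)/\pi$.

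We compare these solutions with a much larger class of configurations. By *homogeneous data* we mean a maximal initial slice $\rho\ge0$ with metric $d\rho^2+g_{ij}(\rho)\omega^i\omega^j$. The $\omega^i$ are either the $dx_i$ or the helical forms of Bianchi type VII$_0$. In this frame all fields depend on $\rho$ only, and $A_\rho=0$. Define
$$r^3=\sqrt{\det g},\qquad h=(\partial_\rho\ln r)^2,\qquad m=\tfrac12r^4(1-h),\qquad Q=r^3|E|,$$
where $E^a$ is the radial electric field. We impose three conditions:

* $\partial_\rho r$ vanishes at $\rho=0$, where $r=r_h$, and is positive outside.
* $M=\lim_{r\to\infty}m$ is finite.
* There is no source: $r|A|\to0$.

The energy density is then $3M$, the entropy density is $2\pi r_h^3$, and the charge density is at most $Q_\infty=\lim Q$.

A dot will denote $d/ds$, with $s=\ln r$. Let $\Sigma$ be the shear of the surfaces of constant $\rho$, let $B=\partial_\rho A$, and let $\mathcal E$ be the tangential electric field. The Hamiltonian constraint gives
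$$\dot h\le4(1-h)-\tfrac13\big(|E|^2+|\Sigma|^2+|B|^2+|\mathcal E|^2\big).$$
We have dropped the squares of the extrinsic curvature and of $F_{ij}$. We have also dropped the scalar curvature of the surfaces, which is nonpositive for these Bianchi types [15].

Put $W=|A|$. Since $\Sigma$ is traceless, $|\Sigma^{ij}A^a_iA^a_j|\le\sqrt{2/3}\,|\Sigma|W^2$. Differentiating $W^2=g^{ij}A_i^aA_j^a$ and using Cauchy–Schwarz gives the first inequality below, and Gauss's law gives the second:
$$h(\dot W+W)^2\le\big(1+\tfrac23W^2\big)\big(|B|^2+|\Sigma|^2\big),\qquad h\dot Q^2\le r^6W^2|\mathcal E|^2/\alpha^2 .$$

Write $W=\sqrt{3/2}\,S$, with $S=\sinh u$ and $C=\cosh u$. Define $v$, $\gamma$ and $K$ by
$$\dot u=v-\frac SC,\qquad \dot Q=S\gamma,\qquad K=\frac{v^2}{4}+\frac{\alpha^2\gamma^2}{9r^6}.\tag{3}$$
This $K$ will agree with the one in (1) on our solutions. The three inequalities combine to
$$\dot m\ge\frac{Q^2}{6r^2}+r^4hK.\tag{4}$$

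## 3. Thermodynamics

*Trial data* consist of a radius $r_h>0$ and functions $u,Q$ on $[r_h,\infty)$ that obey (3), with $\int r^4K\,ds<\infty$ and $rS\to0$. We define $m$ by equality in (4), with $m(r_h)=r_h^4/2$. Setting $\sigma=\exp(-2\int_s^\infty K\,ds)$, we find
$$M=\tfrac12\sigma(r_h)r_h^4+\int_{r>r_h}\sigma\Big(r^4K+\frac{Q^2}{6r^2}\Big)ds.\tag{5}$$
For $T,\nu\ge0$ let
$$\Phi=3M-2\pi Tr_h^3-\nu Q_\infty,\qquad \Omega=\inf\Phi .$$

We may always arrange that $h>0$ for $r>r_h$. Indeed, moving $r_h$ to the last zero of $h$ leaves $M$ and $Q_\infty$ unchanged and does not increase $\Phi$. As an infimum of continuous functions, $\Omega$ is upper semicontinuous in $(\alpha,T,\nu)$.

Suppose that $u,Q$ are given on $(r_*,\infty)$, with $r_*\ge0$ and $rS\to0$. Suppose also that a bounded nondecreasing function $\bar m\ge r_*^4/2$ satisfies (4), possibly as an inequality of measures. Write $\bar h=1-2\bar m/r^4$ and $\bar M=\bar m(\infty)$. Multiply (4) by $\sigma$, integrate from any $r>r_*$ to infinity, and compare with (5) for a horizon at $r$. This gives
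$$\Omega\le3\bar M-\nu Q_\infty+\tfrac32\sigma r^4\bar h-2\pi Tr^3.\tag{6}$$
Since $r^4\bar h\le r^4-r_*^4$, letting $r\to r_*$ yields
$$\Omega\le3\bar M-2\pi Tr_*^3-\nu Q_\infty.\tag{7}$$
In particular, no homogeneous data have a grand potential below $\Omega$. Inequality (7) also shows that $\Omega$ is nondecreasing in $\alpha$.

We next need estimates at large $r$. Because $(rS)^{\cdot}=rCv$, Cauchy–Schwarz gives
$$r^4S^2\le c\int_s^\infty r^4K\,ds,\qquad r|Q_\infty-Q|\le\frac c\alpha\int_s^\infty r^4K\,ds\tag{8}$$
as long as $C\le2$ on $[r,\infty)$. Here and below $c$ denotes a constant.

For data with $h\ge0$, the integral in (8) is at most $2M$ once $r^4\ge4M$. Continuing inward from infinity therefore shows that (8) holds for all $r\ge cM^{1/4}$. Together with $\int Q^2r^{-2}ds\le6M$, this gives $|Q_\infty|\le c(\alpha)M^{3/4}$. Also $r_h^4\le2M$. Hence $M$, $r_h$ and $Q_\infty$ are bounded whenever $\Phi$ is bounded above.

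**Lemma 1.** *Let $(\alpha_n,T_n,\nu_n)\to(\alpha,T,\nu)$ with $\alpha,T>0$. Take trial data with $h_n>0$ and $\Phi_n-\Omega_n\to0$. Along a subsequence, $r_h$, $M$ and $Q_\infty$ converge to those of a minimizer at $(\alpha,T,\nu)$, and $u,Q$ converge locally uniformly outside its horizon. Every minimizer obeys*
$$\sigma\ge\frac{\pi T}{r_h},\qquad r^4h\ge\frac{4\pi T}{3}(r^3-r_h^3).\tag{9}$$

*Proof.* By Helly's theorem, a subsequence of the monotone functions $m_n$ converges almost everywhere to a right-continuous $\bar m$. Let $r_*$ be the supremum of $\lim r_{h,n}$ and the zeros of $\bar h$.

The function $\bar h$ is lower semicontinuous. On compact subsets of $(r_*,\infty)$ the $h_n$ are therefore eventually bounded below by a positive constant, so $v_n,\gamma_n$ are bounded in $L^2$ there. By (3) and (8) we may assume that $u_n,Q_n$ converge locally uniformly and $v_n,\gamma_n$ converge weakly. The bounds (8) preserve $rS\to0$ and give convergence of $Q_\infty$. Weak lower semicontinuity gives (4) for $\bar m$.

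We have $\bar M\le\lim M_n$, $r_*\ge\lim r_{h,n}$ and $\limsup\Phi_n\le\Omega$. So equality holds in (7), and $\bar M=\lim M_n$ and $r_*=\lim r_{h,n}$. Now (6) becomes
$$\tfrac32\sigma r^4\bar h\ge2\pi T(r^3-r_*^3).$$
As $r^4\bar h\le r^4-r_*^4$, this excludes $r_*=0$ and gives $\sigma\ge\pi T/r_*$. Thus $K$ is integrable down to $r_*$, and $(r_*,u,Q)$ are trial data with $\Phi=\Omega$. The last display applies to any minimizer and gives (9). ∎

We now show that a minimizer solves (1). The linearization of (4) gives
$$\delta M=\int\sigma\Big(\frac{Q\,\delta Q}{3r^2}+r^4h\,\delta K\Big)ds .$$
Define $\phi=\int_{\ln r_h}^s\sigma Qr^{-2}ds$ and $\Pi=\sigma r^4hv$. Varying $Q_\infty$, $\gamma$ and $u$ in turn gives
$$\phi(\infty)=\nu,\qquad \gamma=\frac{3r^2\phi S}{2\alpha^2\sigma h},\qquad \dot\Pi=\frac{\Pi}{C^2}-\frac{r^2\phi^2SC}{\alpha^2\sigma h},\qquad \Pi(r_h)=0.\tag{10}$$
Varying $r_h$ in (5) gives $\pi T=\sigma r\,(1-Q^2/12r^6)$ at $r_h$. This says that $T$ is the Hawking temperature.

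The functions $\phi$, $\Pi$ and
$$\sigma r^4h=\int_{\ln r_h}^s\sigma r^4\Big(4-\frac{Q^2}{3r^6}\Big)ds\tag{11}$$
all vanish at $r_h$, and the last has a simple zero by (9). If $u,Q,\sigma$ are $C^k$ up to the horizon, these three functions are $C^{k+1}$. Their ratios, and hence $v$ and $\gamma$, are then $C^k$, so $u,Q,\sigma$ are $C^{k+1}$. The minimizer is therefore smooth up to the horizon.

Replacing $u$ by $|u|$ gives another minimizer, which must also be smooth. So $u$ and $\Pi$ would vanish together at any zero of $u$. Gronwall's inequality for (3) and (10) then forces $u\equiv0$. This also applies at the horizon, where $|v|\le c\sup|u|$ locally.

If $u\equiv0$, the minimizer is RN. Otherwise we may take $u>0$, and we call the minimizer *hairy*. Set
$$\ln f=-\int_s^\infty\frac{Sv}{2C}\,ds,\qquad w=\sqrt{\tfrac32}\,\frac{rS}{f^2}.$$
Then
$$rN\sigma f^4w'=\sqrt{\tfrac32}\,\frac{\Pi f^2}{rC},\qquad \frac{r^3N\sigma f'}{f}=\frac{\Pi S}{2C},$$
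and substitution turns (3), (4) and (10) into (1).

By (8), $w=O(1/r)$. The first equation of (1) then shows that $r^3w'$ has a finite negative limit. So $w\sim w_1/r^2$ with $w_1>0$: there is a condensate and no source. This proves **(a)**.

Two further facts will be needed. First, rescaling $r$ and $Q^{1/3}$ by a common factor multiplies $M$ by its fourth power. Stationarity under this rescaling gives
$$4M=2\pi Tr_h^3+\nu Q_\infty,\qquad \Omega=-M.\tag{12}$$
Second, for a hairy minimizer $\dot Q$ is a positive multiple of $\phi$, and $\dot\phi$ is a positive multiple of $Q$. If $\nu=0$, both $\phi$ and $Q$ vanish and (10) allows no hair. If $\nu>0$, then $Q$ is positive and strictly increasing, so
$$\nu=\int\sigma Qr^{-2}ds<\frac{Q_\infty}{2r_h^2}.\tag{13}$$
For RN, (13) holds with equality.

## 4. Phase Transitions

### 4.1 The exact linear threshold

On the background (2), the quadratic form of the $w$ equation is
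$$q[w]=2r_0^2\int_0^1\Big[h\,w_x^2-\frac{3\beta}{8\alpha^2}\frac{(1-x)^2}{xh}\,w^2\Big]dx,\qquad w(0)=0 .$$
Let $\lambda(\beta)$ be the infimum of $\int hw_x^2\big/\int(1-x)^2w^2/(xh)$. Then RN is unstable, meaning that $q$ takes negative values, exactly when
$$\alpha<\alpha_L\equiv\sqrt{\frac{3\beta}{8\lambda(\beta)}} .$$
Because $h$ decreases with $\beta$, the function $\lambda$ is nonincreasing.

At extremality $\beta=2$ and $h=(1-x)^2(1+2x)$. Consider
$$w_0=\frac{x}{(1-x)^{1/3}(1+2x)^{2/3}}.\tag{14}$$
It satisfies $h\,\partial_xw_0=(1-x)w_0/x$, and therefore
$$\partial_x(h\,\partial_xw_0)=-\frac{2w_0}{x(1+2x)} .$$
For $w\in C^1[0,1]$ with $w(0)=0$, integration by parts gives
$$\int_0^1\Big[hw_x^2-\frac{2w^2}{x(1+2x)}\Big]dx=\int_0^1h\,w_0^2\,\big(\partial_x(w/w_0)\big)^2dx\ge0 .$$
Hence $\lambda(\beta)\ge2$ for all $\beta\le2$.

Conversely, both integrals in the quotient converge for $w_0$ at $\beta=2$. Testing with $w_0(\min(x,1-\epsilon))$ shows that $\lambda(\beta)\to2$ as $\beta\to2$.

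Now $\theta$ decreases from $\infty$ to $0$ as $\beta$ runs from $0$ to $2$. Thus $\alpha_L(\theta)$ is strictly decreasing, and $\alpha_L\to\sqrt{3/8}$ as $\theta\to0$. This proves **(b)**. For $1/3<\alpha^2<3/8$ the throat obeys the BF bound and the black hole is nevertheless unstable.

### 4.2 The critical temperature

Let $\Delta=\Omega_{RN}-\Omega\ge0$.

**Lemma 2.** *Let $T>0$.*

*(i) If $\alpha<\alpha_L$, then $\Delta>0$.*

*(ii) If hairy minimizers converge to RN in the sense of Lemma 1, then $\alpha\le\alpha_L$ at the limit.*

*Proof.* (i) Choose $w$ vanishing near infinity with $q[w]<0$. Take $u=\epsilon\sqrt{2/3}\,w/r$, and define $\gamma$ by (10) with the RN values of $\phi,\sigma,h$. Then $\Phi=\Omega_{RN}+\frac12\epsilon^2q[w]+O(\epsilon^4)$.

(ii) Apply Fatou's lemma to
$$M=\tfrac12r_h^4+\int\Big(\frac{Q^2}{6r^2}+r^4hK\Big)ds .$$
It gives $\int r^4h_nK_n\,ds\to0$. By (9), $\int K_n\,ds$ is bounded, and hence so is $u_n$. By (9) and (10), $K_n$ is then uniformly bounded near the horizon. It follows that $\int K_n\,ds\to0$.

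Consequently $\sigma_n$, $f_n$ and $Q_n$ converge uniformly to their RN values. In the variable $x=r_{h,n}^2/r^2$, so do $\phi_n/(1-x)$ and $h_n/(1-x)$, by the definition of $\phi$ and by (11). Multiply the first equation of (1) by $w_n$ and integrate. This gives $\lambda(\beta)\le3\beta/(8\alpha^2)+o(1)$. ∎

Set $\nu=1$, so that $T=\theta$. For a hairy minimizer, (12) and (13) give
$$4\Delta>2\pi\theta\,(r_h^3-r_0^3)+2(r_h^2-r_0^2).\tag{15}$$
The function $\Omega$ is concave and locally Lipschitz in $\theta\ge0$, and $\partial_\theta\Delta=2\pi(r_h^3-r_0^3)$ almost everywhere. Since $r_0\ge1/\sqrt3$, (15) implies $\partial_\theta\Delta\le c\Delta$ on bounded intervals. So once $\Delta$ vanishes, it vanishes at all higher temperatures. Therefore
$$\{\theta\ge0:\Delta>0\}=[0,\theta_c),$$
where the interval may be empty.

The value $\theta_c$ is finite. Otherwise, by scaling, there would be hairy minimizers at $T=1$ with $\nu\to0$. They would converge to the neutral black hole, for which $\alpha_L=0$, contradicting Lemma 2(ii).

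By (15), a hairy minimizer with $\Delta=0$ has $r_h<r_0$. The same data then beat RN at slightly lower temperature. So there is no hairy minimizer above $\theta_c$.

The set where $\Delta>0$ is open, and $\Delta$ is nonincreasing in $\alpha$. Thus $\theta_c>0$ exactly on an interval $0<\alpha<\alpha_*$.

*Strict decrease.* Let $\theta\uparrow\theta_c(\alpha)>0$. By Lemmas 1 and 2(ii), either a hairy minimizer exists at $\theta_c$ or $\alpha\le\alpha_L(\theta_c)$. In the first case, lowering $\alpha$ strictly lowers its mass. In the second case Lemma 2(i) applies. Either way $\Delta(\alpha',\theta_c(\alpha))>0$ for every $\alpha'<\alpha$.

*Continuity.* Right-continuity follows from openness. For left-continuity, including at $\alpha_*$, suppose that $\alpha_n\uparrow\alpha$ and $\theta_c(\alpha_n)\ge\theta'>\theta_c(\alpha)$. For each $\theta\in(\theta_c(\alpha),\theta')$, the hairy minimizers at $(\alpha_n,\theta)$ must converge to RN. Hence $\alpha\le\alpha_L(\theta)$ throughout this interval. The inequality is strict because $\alpha_L$ is strictly decreasing. This contradicts Lemma 2(i).

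*Order of the transition.* Suppose that $\theta_c>0$ and $\alpha>\alpha_L(\theta_c)$. By Lemma 2(ii), every limit of minimizers as $\theta\uparrow\theta_c$ is hairy. By (15) it has $r_h<r_0$. The two phases coexist and the entropy jumps, so the transition is first order.

Once we know that $\alpha_*>\alpha_0$, this proves **(d)** with $\alpha_1=\alpha_L(\theta_c(\alpha_0))<\alpha_0$. For $\alpha\ge\alpha_0$ we use $\alpha_L<\alpha_0$. For $\alpha_1<\alpha<\alpha_0$ we use $\alpha_L(\theta_c(\alpha))\le\alpha_1$.

It remains to prove the two bounds on $\alpha_*$. At $T=0$, scaling shows that $\Delta>0$ if and only if some data violate the extremal RN relation
$$M\ge\tfrac32\big(Q_\infty^2/12\big)^{2/3}.\tag{16}$$

### 4.3 No superfluid phase for $\alpha^2\ge1/2$

Introduce $e=Q/(\sqrt{12}\,r^3)$, $g=\gamma/(\sqrt{12}\,r^3)$ and $x=|e|^{2/3}$. On extremal RN this $x$ agrees with (2). Trial data obey
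$$\dot S=Cv-S,\qquad \dot e=gS-3e,\qquad \dot h=4(1-e^2)-(4+2K)h,\tag{17}$$
with $K=\frac14v^2+\frac43\alpha^2g^2$. For any function $H(C,x)$,
$$\frac{d}{ds}\big[\sigma r^4(h-H)\big]=-\sigma r^4\mathcal R,\qquad \mathcal R=\dot H-4(1-x^3)+(4+2K)H.\tag{18}$$
If $H=\mathcal W^2$ and $e>0$, then
$$
\begin{aligned}
\tfrac12\mathcal R={}&2(\mathcal W^2-1+x^3)-2x\mathcal W\mathcal W_x-\frac{S^2}{C}\mathcal W\mathcal W_C\\
&+\Big[\tfrac14\mathcal W^2v^2+S\mathcal W\mathcal W_Cv\Big]
+\Big[\tfrac43\alpha^2\mathcal W^2g^2+\frac{2S\mathcal W\mathcal W_x\,g}{3\sqrt x}\Big].
\end{aligned}\tag{19}
$$
For $e<0$ one replaces $g$ by $-g$. The two brackets are at least $-S^2\mathcal W_C^2$ and $-S^2\mathcal W_x^2/(12\alpha^2x)$, respectively.

By monotonicity it suffices to take $\alpha^2=1/2$. Put
$$Y=\frac{S^2}{6},\qquad a=1+3Y,\qquad b=1+7Y,\qquad X=\frac{x}{a^{1/3}},$$
and choose
$$H=\frac ba\,(1-X)^2(1+2X)\quad(X\le1),\qquad H=0\quad(X\ge1).$$
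This function is $C^1$ in $(u,e)$. For $X\ge1$ we have $\mathcal R=4(x^3-1)\ge0$. For $X<1$, with $\Lambda=2+2X-X^2+21YX^2$,
$$\mathcal W_x=-\sqrt{\frac ba}\,\frac{3X}{a^{1/3}\sqrt{1+2X}},\qquad \mathcal W_C=\sqrt{\frac ba}\,\frac{C\Lambda}{3ab\sqrt{1+2X}} .$$
Substituting into (19) gives
$$\tfrac12\mathcal R\ge\frac{Y\,P}{3a^3b\,(1+2X)},$$
where
$$P=6a^2b(1+2X)\big[4+(9Y-1)X^3\big]-2(1+6Y)\Lambda^2-6ab(1-X)(1+2X)\Lambda-27ab^2X .$$
Expanding, $P=\sum_{i=0}^4p_i(X)Y^i$ with
$$
\begin{aligned}
p_0&=4-19X+18X^2+32X^3-26X^4,\\
p_1&=144-171X-114X^2+30X^3+156X^4,\\
p_2&=972-513X-1890X^2-1242X^3+2682X^4,\\
p_3&=1512-945X-2646X^2-270X^3+4752X^4,\\
p_4&=3402X^3(1+2X).
\end{aligned}
$$

We check $P\ge0$ using Bernstein coefficients. These are the coefficients in the nonnegative basis $\binom4kt^k(1-t)^{4-k}$, where $t$ runs linearly from $0$ to $1$ over the interval.

On $0\le X\le\frac12$, the coefficients of $8p_0$ are $(32,13,0,1,11)$. In each of $p_1,p_2,p_3$ the constant term exceeds the sum of the absolute values of the negative terms, and $p_4\ge0$. So $P\ge0$ there.

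On $\frac12\le X\le1$ the coefficients are:

| | $k=0$ | $k=1$ | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|---|---|
| $16p_0$ | 22 | 42 | 80 | 126 | 144 |
| $16p_1$ | 696 | 327 | 68 | 90 | 720 |
| $16p_2$ | 4086 | 99 | −3708 | −5274 | 144 |
| $16p_3$ | 10260 | 7425 | 7308 | 14526 | 38448 |
| $16p_4$ | 13608 | 25515 | 47628 | 88452 | 163296 |

Each column defines a polynomial in $Y$ that is positive for $Y\ge0$. The two negative entries are dominated by the first and last entries of their columns, because $3708^2<4\cdot80\cdot47628$ and $5274^2<4\cdot126\cdot88452$.

Hence $\mathcal R\ge0$ everywhere, including $e=0$ by continuity. By (18), $\sigma r^4(h-H)$ is nonincreasing, and it is nonpositive at the horizon. By (8), $S^2=o(r^{-4})$, so its limit at infinity is $3(Q_\infty^2/12)^{2/3}-2M$. This proves (16) for all data, and so $\alpha_*\le1/\sqrt2$.

### 4.4 Superfluidity beyond the linear threshold

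We now take $\alpha^2=3/8$, where $2K=v^2/2+g^2$, and construct data that violate (16). We use the fact that $Cv=-(k_1S+k_2)$ implies $v^2\le k_1^2+k_2^2$. Solving (17) with $K$ replaced by an upper bound produces a solution of (4), provided $h>0$. Positivity holds in the first three regions below because $0\le e<0.91$ there.

*Core.* For $r\le1$ take $S=16/(5r)$, $e=0$ and $h=1$. Here $K=0$.

*First shell.* Let $\xi=r^{-3/2}$ run from $1$ to $\frac12$, and take
$$S=\tfrac{16}5\xi,\qquad e=\tfrac{16}5\xi(1-\xi).$$
Here $(k_1,k_2,g)=(\frac12,0,\frac32)$, so $4+2K\le51/8$. With this constant, (17) has the solution
$$h=\frac{32}{51}-\frac{2048}{75}\Big(\frac49\xi^2-\frac85\xi^3+4\xi^4\Big)+\Big(\frac{19}{51}+\frac{262144}{3375}\Big)\xi^{17/4}.$$
The shell ends at $r_1=2^{2/3}$, with $S=8/5$, $e=4/5$ and $h=h_1=0.3297\ldots$

*Second shell.* Let $\eta=(r_1/r)^{1/2}$ run from $1$ to $0.9$, and take
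$$S=2.4\,\eta^5-0.8,\qquad e=12.96\,\eta^5-11.44\,\eta^6-0.72 .$$
Here $(k_1,k_2,g)=(\frac32,2,2.7)$, so $4+2K\le29/2$. Write $1-e^2=\sum c_j\eta^j$, where
$$(c_0,c_5,c_6,c_{10},c_{11},c_{12})=(0.4816,\ 18.6624,\ -16.4736,\ -167.9616,\ 296.5248,\ -130.8736).$$
Then
$$h=h_1\eta^{29}+8\sum_jc_j\frac{\eta^j-\eta^{29}}{29-j}.$$
At $\eta=0.9$ the first term is $h_1\times0.04710\ldots$ and the second is $0.05993\ldots$ Writing $y=C-1$, the shell therefore ends with
$$h>0.0754,\qquad 0.8994<x<0.8995,\qquad 0<y<0.1752.\tag{20}$$

*Exterior.* Put $z=\sqrt{1+2x}$ and
$$D=(1-x)(1+2x)+y,\qquad \mathcal W=D/z .$$
At $y=0$, $\mathcal W^2$ is the function $h$ of extremal RN. The correction $y/z$ is suggested by the zero mode (14). From (20),
$$\mathcal W^2<0.0746<h$$
at the end of the second shell.

We continue the data with
$$v=-\frac{2S}{D},\qquad g=\frac{2S\sqrt x}{D},$$
and define $h$ by (17). Then
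$$\dot x=-2x+\frac{4S^2}{3D},\qquad \dot y=-S^2\Big(\frac2D+\frac1C\Big).$$

Initially $x+y/2<0.99$. At any point where $x+y/2=0.99$ we would have $x>\frac12$ and $D\ge y$, and hence
$$(x+y/2)^{\cdot}\le-2x+\frac{2+y}{3}<0 .$$
So $x<0.99$ throughout, $0.01<D<1.31$, and the flow exists for all $r$. Moreover $\dot y\le-4.7y$, so $y=O(r^{-4.7})$. It follows that $rS\to0$, that $r^4K$ is integrable, and that $Q$ increases to a finite limit.

Substituting in (19), with $S^2=2y+y^2$, the terms linear in $y$ cancel:
$$\tfrac12\mathcal R=y^2\Big[-1+\frac{x(1-2x)}{Cz^2}+\frac2{z^2}-\frac{11+4y}{3z^4}\Big]\le y^2\Big[-1+\frac18+\frac3{11}\Big]<0 .$$
By (18), $\sigma r^4(h-\mathcal W^2)$ increases from a positive value. In particular $h$ stays positive. The limit at infinity is $3(Q_\infty^2/12)^{2/3}-2M$, so (16) is violated.

After rescaling, (7) with $r_*=0$ gives $\Delta>0$ at $\alpha=\alpha_0$ and $T=0$. By openness, $\alpha_*>\alpha_0$. This completes the proofs of **(c)** and **(d)**.

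## 5. Discussion and Outlook

The large-$\alpha$ part of the phase diagram involves three distinct couplings:
$$\frac1{\sqrt3}\approx0.577\ <\ \sqrt{\frac38}\approx0.612\ <\ \alpha_*\ \le\ \frac1{\sqrt2}\approx0.707 .$$
The throat stops violating the BF bound at the first. The uniform p-wave instability disappears at the second. The superfluid phase disappears at the third.

Between the last two couplings, RN is linearly stable in this channel at every temperature and still gives way to the superfluid at $T_c>0$. This is the possibility raised in [4]. Since $\Omega$ is a global minimum, neither $p+ip$ order [16] nor helical order [17] can improve on the p-wave state in this theory, at any coupling or temperature.

Several things remain open. We have bracketed $\alpha_*$ but not computed it. The value $\alpha_c\approx0.365$, and the claim that the order changes only once, still rest on the numerics of [4]. For $\alpha\ge\alpha_*$ we have not excluded hairy solutions of higher grand potential. Finally, our comparison class omits striped and lattice configurations. Whether these can survive beyond $\alpha_*$ requires a different argument.
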